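\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\be}{\beta}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
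\newcommand{\cj}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\dt}{\partial_t}
\newcommand{\ind}{\mathbf 1}
\newcommand{\nm}{n_{\max}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Quasi-invariant measures for the cubic 4NLS beyond the white noise]
{Quasi-invariant Gaussian measures for the cubic fourth order nonlinear
Schr\"odinger equation beyond the white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Gaussian measure with Cameron--Martin space $H^s(\T)$ is
quasi-invariant under the renormalized cubic fourth order nonlinear Schr\"odinger
equation for every $s>-\frac14$. This was known for $s>\frac3{10}$ and for $s=0$.
In the new range, which includes data rougher than the white noise, we construct
the dynamics globally in time and identify the transported density.
The proof rests on almost conservation of the mass in frequency windows,
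for an explicit invariant class of initial data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

This paper concerns the transport of Gaussian measures by the renormalized cubic
fourth order nonlinear Schr\"odinger equation (4NLS) on
$\T=\R/(2\pi\Z)$:\footnote{All the arguments apply equally to the opposite sign of the nonlinearity.}
\begin{equation}\label{4NLS}
i\dt u=\partial_x^4u+\NN(u),\qquad
\NN(u)=\Big(|u|^2-2\fint_\T|u|^2dx\Big)u .
\end{equation}
For $s\in\R$, let $\mu_s$ be the law of the random series
\begin{equation}\label{series}
u_0(x)=\sum_{n\in\Z}\frac{g_n}{\jb{n}^s}e^{inx},\qquad \jb{n}=(1+n^2)^{1/2},
\end{equation}
where the $g_n$ are independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$.
The measure $\mu_s$ is carried by $H^\s(\T)$ exactly when $\s<s-\frac12$,
and $\mu_0$ is the white noise. We say that $\mu_s$ is quasi-invariant under a flow
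$\Phi(t)$ if $\Phi(t)_*\mu_s$ and $\mu_s$ have the same null sets for all $t$.

The study of this property for Hamiltonian PDEs began with Tzvetkov \cite{Tz}.
For 4NLS, quasi-invariance was proved by Oh and Tzvetkov \cite{OTz} for $s>\frac34$,
by Oh, Sosoe, and Tzvetkov \cite{OST} for $s>\frac12$, and by Oh and Seong \cite{OSe}
for $s>\frac3{10}$. Forlano and Tolomeo \cite{FT} later treated general fractional
dispersion. For \eqref{4NLS}, their condition is $s>\frac12(\sqrt{13}-3)\approx0.303$.
The one known case below $\frac3{10}$ is $s=0$, where Oh, Tzvetkov, and Wang
\cite{OTzW} constructed global dynamics preserving the white noise.
(See the recent preprint \cite{Deya} for the white noise and the second order NLS,
where complete integrability is used.)
The range $0<s\le\frac3{10}$ was left open in \cite[Remark 1.3]{OSe}.

For small $s$, the existence of the flow is part of the problem.
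Equation \eqref{4NLS} is globally well-posed in $H^\s(\T)$ for $\s\ge-\frac13$
\cite{OW1,BLLZ}, which covers $s>\frac16$. For $0<s\le\frac16$, the solutions
constructed in \cite{OTzW} are local in time. We know of no construction for $s<0$.

Let $\P_{\le M}$ be the projection onto the frequencies $|n|\le M$.
The Galerkin approximations of \eqref{4NLS} are the solutions to
\begin{equation}\label{Gal}
i\dt u^M=\partial_x^4u^M+\P_{\le M}\NN(u^M),\qquad u^M(0)=\P_{\le M}u_0 .
\end{equation}
Fix an even function $\eta\in C_c^\infty(\R;[0,1])$, supported in $[-2,2]$ and
equal to $1$ on $[-1,1]$.

\begin{theorem}\label{THM:1}
Let $-\frac14<s<\frac12$ and $\s<s-\frac12$. There exist a Borel set
$\Sigma\subset H^\s(\T)$ with $\mu_s(\Sigma)=1$ and a group $\{\Phi(t)\}_{t\in\R}$
of Borel bijections of $\Sigma$ with the following properties.

\smallskip\noindent
\textup{(i)} For every $u_0\in\Sigma$, the Galerkin approximations converge to
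$u(t)=\Phi(t)u_0$ in $H^\s(\T)$, locally uniformly in $t\in\R$.
The limit solves \eqref{4NLS}, with $\NN(u)=\lim_{M\to\infty}\NN(\P_{\le M}u)$
in the sense of space-time distributions.
For $\mu_s$-almost every $u_0$, the smooth solutions to \eqref{4NLS}
with data $\P_{\le M}u_0$ also converge to $u$ in the same topology.

\smallskip\noindent
\textup{(ii)} The measure $\mu_s$ is quasi-invariant under $\Phi(t)$.
More precisely, the limit
\begin{equation}\label{Delta}
\Delta(t,u_0)=\lim_{j\to\infty}\sum_{n\in\Z}\eta(2^{-j}n)\jb{n}^{2s}
\big(|\widehat u(n,t)|^2-|\widehat u_0(n)|^2\big)
\end{equation}
exists for all $u_0\in\Sigma$ and $t\in\R$, and
$d\,\Phi(t)_*\mu_s=e^{-\Delta(-t,\,\cdot\,)}d\mu_s$.
\end{theorem}

Together with \cite{OSe}, which covers $s\ge\frac12$, this gives quasi-invariance
for all $s>-\frac14$. The admissible regularity of the data thus goes down from
$\s>-\frac15$ to $\s>-\frac34$.

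Let us describe the proof. In \cite{OSe}, a modified energy is estimated on balls of
$H^\s$. We work instead with sequences satisfying $|\widehat u_0(n)|\les\jb{n}^\be$,
where $\be<\frac14$, and we follow the actions $|\widehat u(n,t)|^2$.
As in \cite{TT,OTzW}, the resonant nonlinearity is absorbed by shifting the linear
frequencies from $n^4$ to $n^4-|\widehat u_0(n)|^2$.
These shifts are unbounded, and they may destroy the divisor bound for the resonance
function. We show that almost surely they do not.
This is the only probabilistic estimate in the paper. It singles out a class of data
which turns out to be invariant, and on which we argue deterministically.

Over long times we cannot control individual low modes. We therefore group the
frequencies into blocks of a large length $K$, and solve the equation on time
intervals of length $K^{-2}$ assuming bounds on the mass of each block.
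A single estimate on the flux of mass through a frequency window then serves
three purposes. For windows of length $K$, it propagates the block masses.
For a single high mode, it shows that the frequency shifts remain accurate.
For dyadic windows, it gives the convergence of \eqref{Delta}.

Several ingredients come from earlier work. The flux estimate is a frequency-localized
almost conservation law in the spirit of \cite{CKSTT,KT}, and masses of frequency blocks
were used for the integrable NLS in \cite{OW2}. We use the $L^6$-estimate given by
decoupling \cite{BD} on short time intervals; see \cite{Sch} for such estimates,
and \cite{BLLZ} for the use of decoupling in an almost conservation law for \eqref{4NLS}.
Sharp time cutoffs are handled as in \cite{MV}. Density formulas of the type in
Theorem \ref{THM:1}\,(ii) appear in \cite{DT,FT}.

\begin{remark}
The flow $\Phi(t)$ is almost surely a limit of smooth solutions. It therefore agrees
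almost surely with the flow of \cite{OW1} when $s>\frac16$, and with that of
\cite{OTzW} when $s=0$.
\end{remark}

\begin{remark}
We do not know whether the threshold $-\frac14$ is optimal.
The condition $\be<\frac14$ is needed separately in our local theory, in the
globalization, and in the summation of \eqref{Delta}.
Our solutions are unique as limits of the approximations above.
We make no claim of uniqueness in all of $C(\R;H^\s(\T))$.
\end{remark}

\subsection{Organization}
Section \ref{SEC:not} fixes the notation. In Section \ref{SEC:pf}, we deduce
Theorem \ref{THM:1} from three propositions. The first, on the support of $\mu_s$,
is proved in Section \ref{SEC:count}. Section \ref{SEC:loc} contains the local theory.
In Section \ref{SEC:flux}, we prove the flux estimate and obtain the remaining two
propositions, an approximation property and an energy estimate.

\section{Notations}\label{SEC:not}

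We identify a distribution $u$ on $\T$ with the sequence of its Fourier coefficients $u_n$.
Throughout,
\[
0<\be<\tfrac14,\qquad \dl=\tfrac14-\be,\qquad b=\tfrac12+\eps,
\]
where $\eps>0$ is sufficiently small in terms of $\be$ and $\dl$.
We write $N^{\alpha+}$ for $N^{\alpha+C\eps}$, where $C$ is an absolute constant that
may change from line to line. Implicit constants may depend on $\be$, $\eps$, $s$, and
the constant $A$ of Definition \ref{DEF:adm}. They do not depend on the truncation
parameter $M$ or the block length $K$.

Let
\[
\G=\{\bar n=(n_1,n_2,n_3,n_4)\in\Z^4:\ n_1-n_2+n_3-n_4=0,\ \ n_1,n_3\ne n_4\},
\]
and let $\G(n)$ be the subset on which $n_4=n$. For $\bar n\in\G$, we set
\[
\nm=\max_j|n_j|,\qquad k=n_1-n_4=n_2-n_3,\qquad l=n_3-n_4=n_2-n_1 .
\]
Then $kl\ne0$, and the resonance function factors as
\begin{equation}\label{phi}
\phi=n_1^4-n_2^4+n_3^4-n_4^4=-kl\big(3(n_1+n_3)^2+k^2+l^2\big),
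\qquad |\phi|\sim|kl|\,\nm^2 .
\end{equation}
Since $k$ and $l$ divide $\phi$, the divisor bound gives
\begin{equation}\label{div}
\#\{\bar n\in\G(n):\nm\le N,\ \phi=\nu\}\les_\theta N^\theta
\qquad\text{for all }\theta>0,\ n,\nu\in\Z .
\end{equation}
To an initial datum $a=(a_n)_{n\in\Z}$ we associate
\[
\kappa_n=|a_n|^2,\qquad\omega_n=n^4-\kappa_n,\qquad
\Omega(\bar n)=\omega_{n_1}-\omega_{n_2}+\omega_{n_3}-\omega_{n_4}.
\]
The three double transpositions of $(n_1,n_2,n_3,n_4)$ preserve $\G$, $|k|$, and $|l|$,
and preserve $\Omega$ up to a sign. The transposition of $n_1$ and $n_3$ exchanges
$k$ and $l$. When we argue ``by symmetry'', we use these maps to move a given
frequency to the fourth position and to arrange that $|k|\le|l|$.

\section{Proof of the main result}\label{SEC:pf}

\subsection{Admissible data}

\begin{definition}\label{DEF:adm}
For $A\ge1$, let $\Sigma_A$ be the set of sequences $a$ such that
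$|a_n|\le A\jb{n}^\be$ for all $n$, and
\begin{equation}\label{adm}
\#\{\bar n\in\G(n):\nm\le N,\ |\Omega(\bar n)-\nu|<1\}\le AN^\eps
\qquad\text{for all }n\in\Z,\ N\in\N,\ \nu\in\R .
\end{equation}
\end{definition}

The set $\Sigma_A$ is closed under coefficientwise convergence. Covering a long
interval by unit intervals, we also see that
\begin{equation}\label{stab}
a\in\Sigma_A,\quad\sup_n\big||a'_n|^2-|a_n|^2\big|\le B
\qquad\Longrightarrow\qquad a'\in\Sigma_{A'},\quad A'=A'(A,B).
\end{equation}

\begin{proposition}\label{PROP:full}
Let $s>-\be$. For $\mu_s$-almost every $a$, there is $A$ such that
$\P_{\le M}a\in\Sigma_A$ for all $M\in\N\cup\{\infty\}$.
\end{proposition}

\subsection{Truncated dynamics}

For $M\in\N$, let $\Phi_M(t)$ be the flow of
\begin{equation}\label{trunc}
i\dt u_n=n^4u_n-|u_n|^2u_n
+\sum_{\bar n\in\G(n),\ \nm\le M}u_{n_1}\cj{u_{n_2}}u_{n_3},\qquad n\in\Z .
\end{equation}
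The modes $|n|\le M$ solve \eqref{Gal}, a finite-dimensional Hamiltonian system which
conserves the mass. Each mode $|n|>M$ rotates with constant modulus.
Hence $\Phi_M(t)$ is defined on all sequences and for all times.
Formally, $M=\infty$ gives \eqref{4NLS}.

\begin{proposition}[approximation property]\label{PROP:app}
Let $a^{(i)}\in\Sigma_A$ converge coefficientwise to $a$, and let $M_i\to\infty$.
Then each coefficient of $\Phi_{M_i}(t)a^{(i)}$ converges, locally uniformly in $t\in\R$.
The limit $\Phi(t)a$ depends only on $a$, and it solves \eqref{4NLS} in the sense of
Theorem \ref{THM:1}\,\textup{(i)}.
\end{proposition}

\subsection{Energy estimate}

For dyadic $N\ge1$, let $\chi_N(\xi)=\eta(\xi/2N)-\eta(\xi/N)$.

\begin{proposition}[energy estimate]\label{PROP:energy}
Let $A,t_*\ge1$ and $s\in\R$. There is $C=C(A,t_*,s)$ such that, for all
$a\in\Sigma_A$, $M\in\N$, and $|t|\le t_*$, the solution $u(t)=\Phi_M(t)a$ satisfies
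\begin{align}
\big||u_n(t)|^2-|a_n|^2\big|&\le C\jb{n}^{4\be-1+}&&\text{for all }n\in\Z,\label{E1}\\
\Big|\sum_n\chi_N(n)\jb{n}^{2s}\big(|u_n(t)|^2-|a_n|^2\big)\Big|
&\le CN^{2s+6\be-1+}&&\text{for all dyadic }N.\label{E2}
\end{align}
\end{proposition}

\subsection{A change-of-variable formula}

For $u(t)=\Phi_M(t)a$, set
\[
\Delta_M(t,a)=\sum_{n\in\Z}\jb{n}^{2s}\big(|u_n(t)|^2-|a_n|^2\big).
\]
Only the terms with $|n|\le M$ are nonzero. The marginal of $\mu_s$ on these modes has a
density proportional to $\exp(-\sum_{|n|\le M}\jb{n}^{2s}|a_n|^2)$, and the flow of
\eqref{Gal} preserves the Lebesgue measure. Thus, for every bounded Borel function
$\varphi$ of the modes $|n|\le M$,
\begin{equation}\label{change}
\int\varphi(\Phi_M(t)a)\,d\mu_s(a)=\int\varphi(a)e^{-\Delta_M(-t,a)}d\mu_s(a).
\end{equation}

\subsection{Proof of Theorem \ref{THM:1}}

Since $-\frac14<s<\frac12$, we can choose $\be$ with
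\[
\max(0,-s)<\be<\tfrac14\qquad\text{and}\qquad2s+6\be<1 .
\]
We then take $\eps$ so small that the exponent in \eqref{E2} is negative.
Let $\Sigma=H^\s(\T)\cap\bigcup_{A\in\N}\Sigma_A$. This is a Borel set, and it has full
measure by Proposition \ref{PROP:full}.

\smallskip\noindent
(i) We have $2\s<-6\be$, so $\sum_n\jb{n}^{2\s+4\be-1+}<\infty$.
By \eqref{E1} and dominated convergence, the convergence in Proposition \ref{PROP:app}
holds in $C([-t_*,t_*];H^\s(\T))$ whenever $a\in\Sigma$ and $|a^{(i)}_n|\le|a_n|$.
Taking $a^{(i)}=a$, we obtain the convergence of the Galerkin approximations.

By \eqref{E1} and \eqref{stab}, the sequences $\Phi_M(t')a$, $M\in\N$, lie in a fixed
set $\Sigma_{A'}$. Hence $\Phi(t')$ maps $\Sigma$ into itself. Proposition \ref{PROP:app}
allows us to pass to the limit in $\Phi_M(t)\Phi_M(t')a=\Phi_M(t+t')a$, which gives the
group law. Each $\Phi(t)$ is Borel, as a pointwise limit of Borel maps.

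Now let $a\in\Sigma$ be as in Proposition \ref{PROP:full}, and let $a^{(i)}=\P_{\le i}a$.
For smooth data, the Galerkin approximations converge to the classical solution
(see \cite[Appendix B]{OTz}). So this solution is $\Phi(t)a^{(i)}$.
Choose $M_i\ge i$ such that $\Phi_{M_i}(t)a^{(i)}$ is within $1/i$ of it in
$C([-t_*,t_*];H^\s(\T))$. Proposition \ref{PROP:app} then shows that
$\Phi(t)a^{(i)}\to\Phi(t)a$ in this space.

\smallskip\noindent
(ii) Let $a\in\Sigma$, and insert $1=\eta(n)+\sum_N\chi_N(n)$ in $\Delta_M(t,a)$.
Each dyadic term converges as $M\to\infty$, and \eqref{E2} provides a summable bound.
It follows that the limit \eqref{Delta} exists and that $\Delta_M(t,a)\to\Delta(t,a)$.

Set $\varrho_t=e^{-\Delta(-t,\cdot)}$, and let $\varphi\ge0$ be a bounded continuous
function of finitely many modes. In \eqref{change}, we apply dominated convergence
on the left and Fatou's lemma on the right. This gives
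$\int\varphi\circ\Phi(t)\,d\mu_s\ge\int\varphi\varrho_t\,d\mu_s$.
By regularity of finite-dimensional measures and the monotone class theorem,
\begin{equation}\label{ineq}
\Phi(t)_*\mu_s\ge\varrho_t\mu_s\qquad\text{for all }t\in\R .
\end{equation}
By \eqref{Delta} and the group law, $\varrho_{-t}\circ\Phi(-t)=1/\varrho_t$.
We now write \eqref{ineq} at time $-t$ and push it forward by $\Phi(t)$, obtaining
$\mu_s\ge\varrho_t^{-1}\Phi(t)_*\mu_s$. Hence equality holds in \eqref{ineq}.
Since $0<\varrho_t<\infty$ on $\Sigma$, the two measures are equivalent. \qed

\begin{remark}
By \eqref{div}, every ball of the Fourier--Lebesgue space
$\{a:\sup_n\jb{n}^{-\eps/4}|a_n|<\infty\}$ lies in some $\Sigma_A$.
Proposition \ref{PROP:app} thus gives a deterministic global flow on a Banach space
which carries the white noise.
\end{remark}

\section{Counting estimates}\label{SEC:count}

\subsection{Deterministic bounds}

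\begin{lemma}\label{LEM:two}
Assume that $|a_n|\le A\jb{n}^\be$. Let $\lambda\ge1$ and $\nu\in\R$.
Fix the values of two of the four frequencies, and denote the other two by $m$ and $m'$.
Then there are $O(\log(2+N))$ elements of $\G$ with
\[
\nm\le N,\qquad|\Omega-\nu|\le\lambda^2,\qquad\max(|m|,|m'|)\ge\lambda/4 .
\]
\end{lemma}

\begin{proof}
It suffices to show that there are $O(1)$ such elements with
$B\le\max(|m|,|m'|)\le2B$, for each dyadic $B\ges\lambda$.
Either $m'=m+h$ for a fixed $h\ne0$, or $m'=h-m$ for a fixed $h$.
Set $g(m)=m'^4-m^4$ in the first case and $g(m)=m'^4+m^4$ in the second.
The condition on $\Omega$ confines $g(m)$ to an interval of length
$O(\lambda^2+B^{2\be})=O(B^2)$.
The real numbers $m$ with $B\le\max(|m|,|m'|)\le2B$ form at most two intervals.
On them, $|g'|\ges B^2$ in the first case and $g''\ges B^2$ in the second.
Either bound leaves $O(1)$ integers $m$.
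\end{proof}

Let $a\in\Sigma_A$, and let $K$ be a dyadic number which is large in terms of $A$.
We partition $\G$ into $\G^{\rm lo}=\{\nm\le K\}$ and the \emph{pieces}
\[
\Sc(N,H_1,H_2)=\big\{\tfrac N2<\nm\le N,\ \
\tfrac{H_1}2<\min(|k|,|l|)\le H_1,\ \ \tfrac{H_2}2<\max(|k|,|l|)\le H_2\big\}.
\]
Here $N\ge2K$ and $1\le H_1\le H_2\le2N$ are dyadic. To each piece $\Sc$ we associate
\[
\Ld=H_1H_2N^2,\qquad\wt H_i=\max(H_i,K).
\]
Note that $N^2\le\Ld\les N^4$. By \eqref{phi} and $|\Omega-\phi|\les N^{2\be}$, there is an
absolute constant $c>0$ such that
\begin{equation}\label{Omega}
|\Omega|\ge8c\Ld\qquad\text{on }\Sc .
\end{equation}
For $m\in\Z$, define
\[
D(m)=\max_{1\le j\le4}\,\sup_{\nu\in\R}\ \#\{\bar n\in\Sc:n_j=m,\ |\Omega-\nu|\le K^2\}.
\]

\begin{lemma}\label{LEM:D}
For every piece and every $m\in\Z$, the following hold.

\noindent\textup{(i)} $D(m)\les\wt H_1N^{0+}$.

\noindent\textup{(ii)} If $|m|\le N/16$, then $D(m)\les H_1N^{0+}$, and $D(m)=0$ unless
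$H_2\sim N$.

\noindent\textup{(iii)} $D(m)\wt H_1\wt H_2\les K^2H_1H_2N^{0+}$.
\end{lemma}

\begin{proof}
By symmetry, take $n_4=m$ and $|k|\le|l|$.
Suppose first that $\max(|n_2|,|n_3|)\ge K/4$. We fix $n_1$ in $O(H_1)$ ways and apply
Lemma \ref{LEM:two} with $\lambda=K$. This gives $O(H_1\log N)$ elements.

Otherwise, $|k|<K/2$. Since $\nm>N/2\ge K$, both $|n_1|$ and $|n_4|$ exceed $N/4$.
We then fix $n_3$ in $O(K)$ ways, and Lemma \ref{LEM:two} gives $O(K\log N)$ elements.
This proves (i). The second case cannot occur when $|m|\le N/16$.
Together with $\nm\le|m|+2H_2$, this proves (ii).

For (iii), we use the trivial bound $D(m)\les H_1H_2$ if $H_2\le K$, and (i) if
$H_1\le K<H_2$. If $H_1>K$, we use $D(m)\les K^2N^\eps$, which follows from \eqref{adm}.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:full}}

Let $a$ be given by \eqref{series}. Since $s>-\be$, almost surely
$|a_n|\le A_0\jb{n}^\be$ for some $A_0$ and all $n$.
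The shifts associated with $\P_{\le M}a$ are $\kappa_n=\alpha_n|g_n|^2$, where
$\alpha_n=\jb{n}^{-2s}\ind_{|n|\le M}$ and the $|g_n|^2$ are independent standard
exponential variables.

Fix $N\in\N$ and integers $M\le N$, $|n|\le N$, and $|\nu|\le N^5$. Let
\[
\mathcal C=\{\bar n\in\G(n):\nm\le N,\ |\phi-\Theta-\nu|\le2\},\qquad
\Theta=\kappa_{n_1}-\kappa_{n_2}+\kappa_{n_3}.
\]
We have $\Omega=\phi-\Theta+\kappa_n$, and all $M\ge N$ give the same set $\mathcal C$.
Finitely many values of $N$ can be absorbed into $A$. So it suffices to show that,
almost surely, $\#\mathcal C\les_{A_0}N^\eps$ for all large $N$ and all $M,n,\nu$ as above.

We first bound the expectation. Let $\alpha(\bar n)=\max(1,\alpha_{n_1},\alpha_{n_2},\alpha_{n_3})$
and $\theta=\eps/12$. Recall that $n_2\ne n_1,n_3$. If $\alpha(\bar n)>1$, then $\Theta$ has
a density bounded by $\alpha(\bar n)^{-1}$. In all cases, therefore,
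\[
\mathbb P(\bar n\in\mathcal C)\les\alpha(\bar n)^{-1},\qquad
\mathbb P\big(|\Theta|>\alpha(\bar n)N^\theta\big)\le3e^{-N^\theta/3}.
\]
For each of the $O(\log N)$ dyadic values $\alpha$, the bound \eqref{div} shows that
$O(\alpha N^{2\theta})$ elements satisfy $\alpha(\bar n)\sim\alpha$ and
$|\phi-\nu|\le\alpha(\bar n)N^\theta+2$.
Each of the remaining $O(N^2)$ elements belongs to $\mathcal C$ with probability at most
$3e^{-N^\theta/3}$. Hence $\mathbb E\,\#\mathcal C\les N^{\eps/4}$.

Call two elements of $\G(n)$ disjoint if their sets $\{n_1,n_2,n_3\}$ are disjoint.
For pairwise disjoint elements, the events $\{\bar n\in\mathcal C\}$ are independent.
Let $r=\lceil N^{\eps/2}\rceil$. For large $N$, the probability that $\mathcal C$ contains
$r$ pairwise disjoint elements is at most $(\mathbb E\,\#\mathcal C)^r/r!\le e^{-r}$.
There are $O(N^7)$ choices of $(M,n,\nu)$. By the Borel--Cantelli lemma, almost surely
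no such family exists once $N$ is large.

Take a maximal pairwise disjoint family in $\mathcal C$. It involves fewer than $3r$
frequencies, and every element of $\mathcal C$ has $n_1$, $n_2$, or $n_3$ among them.
By Lemma \ref{LEM:two} with $\lambda=2$, each such frequency accounts for $O(\log N)$
elements; the size condition there excludes only $m=m'=0$.
Thus $\#\mathcal C\les_{A_0}r\log N\les N^\eps$. \qed

\section{Local theory}\label{SEC:loc}

\subsection{Gauged 4NLS and function spaces}

In this section, $a\in\Sigma_A$ is fixed and $T=K^{-2}$.
The substitution $u_n(t_0+t)=e^{-it\omega_n}w_n(t)$ turns \eqref{trunc} into
\begin{equation}\label{gauged}
i\dt w_n=f_n(w,w,w)-\big(|w_n|^2-\kappa_n\big)w_n ,
\end{equation}
where
\[
f_n(w^1,w^2,w^3)=\sum_{\bar n\in\G(n),\ \nm\le M}
e^{-it\Omega}\,w^1_{n_1}\cj{w^2_{n_2}}\,w^3_{n_3}.
\]
We write $f^{\rm lo}$ and $f^\Sc$ for the parts of this sum over $\G^{\rm lo}$ and over a
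piece $\Sc$. The multilinear estimates below remain valid when the sums are restricted to
arbitrary subsets. In particular, they are uniform in $M\in\N\cup\{\infty\}$.

For a function $g$ of time and a set $I\subset\Z$, let
\[
\|g\|_r=\|g(T\,\cdot\,)\|_{H^r(\R)},\qquad
\|w\|_{I,r}^2=\sum_{n\in I}\|w_n\|_r^2 .
\]
Let $Q_{\ge L}$ and $Q_{<L}$ be the sharp projections onto the temporal frequencies
$|\tau|\ge L$ and $|\tau|<L$, and let $\eta_T(t)=\eta(t/T)$.
The following are rescaled versions of standard estimates (see \cite{GTV} for the last one):
\begin{equation}\label{std}
\begin{gathered}
\|g\|_{L^\infty}\les\|g\|_b,\qquad\|gh\|_r\les\|g\|_b\|h\|_r\quad(|r|\le b),\\
\Big\|\eta_T\int_0^tg\,dt'\Big\|_r\les T\|g\|_{r-1}\quad(r=b,1).
\end{gathered}
\end{equation}
We also use the following inequality. If every interval of length $2K^2$ contains at most
$D$ of the real numbers $\Omega_\iota$, counted with multiplicity, then
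\begin{equation}\label{sieve}
\Big\|\sum_\iota e^{-it\Omega_\iota}g_\iota\Big\|_0^2\les D\sum_\iota\|g_\iota\|_b^2 .
\end{equation}
This follows from the Cauchy--Schwarz inequality on the Fourier side, because
$\sum_\iota\jb{T(\tau+\Omega_\iota)}^{-2b}\les D$.

A \emph{block} is a set $J=\Z\cap[mK,(m+1)K)$ with $m\in\Z$, and we put $N_J=(1+|m|)K$.
Define
\[
\|w\|_X=\sup_JK^{-\frac12}N_J^{-\be}\|w\|_{J,1},\qquad
\|w\|_Y=\sup_JK^{-\frac12}N_J^{\frac12-\be}\|w\|_{J,b}.
\]
Our solution space is the sum $Z=X+Y$. The component in $X$ has the size of the data and
is regular in time. The component in $Y$ is rougher in time, but gains half a derivative in
space. Multiplication by a fixed cutoff $\zeta(t/T)$, $\zeta\in C_c^\infty(\R)$, is bounded on $Z$.

\begin{lemma}\label{LEM:Z}
Let $\|w\|_Z\les1$. Let $I$ be an interval of length $O(W)$ centered at $n_0$, where $W\ge K$.
Set $N=|n_0|+W$ and $\rho=W^{1/2}N^\be$. Then, for $L\ges K^2$,
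\begin{align}
\|w\|_{I,b}&\les\rho,\label{Z1}\\
\|Q_{\ge L}w\|_{I,0}&\les\rho\big((TL)^{-1}+(TLN)^{-\frac12}\big),\label{Z2}\\
\Big\|\sum_{n\in I}e^{inx-it\omega_n}w_n(t)\Big\|_{L^6(\T\times\R,\,T^{-1}dxdt)}
&\les N^{0+}\max(1,K^2/N)^{\frac16}\rho .\label{Z3}
\end{align}
The bound \eqref{Z3} also holds when each $\widehat{w_n}(\tau)$ is replaced by its modulus.
\end{lemma}

\begin{proof}
Summing over the blocks that meet $I$, we get $\|w\|_{I,1}\les\rho\|w\|_X$ and
$\|w\|_{I,b}\les\rho N^{-1/2}\|w\|_Y$. (The latter uses $\be>0$ when $|n_0|\les W$.)
This yields \eqref{Z1} and \eqref{Z2}.

For \eqref{Z3}, we recall \cite[Theorem 2.2]{BD} in the plane.
If $\Xi$ is a $B^{-1}$-separated subset of a fixed compact $C^2$ curve with nonvanishing
curvature, and $\mathcal B$ is a disc of radius $\ges B^2$, then
\[
\fint_{\mathcal B}\Big|\sum_{\xi\in\Xi}c_\xi e^{i\xi\cdot y}\Big|^6dy
\les_\eps B^\eps\|c\|_{\ell^2}^6 .
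\]
Apply this to $\xi=(n/B,-n^4/B^4)$ and $y=(Bx,B^4t)$, treating the two signs of $n$ separately
and using periodicity in $x$. For every time interval $\Ic$ with $|\Ic|\les B^{-2}$, we obtain
\[
\int_\Ic\int_\T\Big|\sum_{|n|\sim B}c_ne^{inx-it\omega_n}\Big|^6dxdt
\les B^{0+}\min\big(B^{-2},B^2|\Ic|\big)\|c\|_{\ell^2}^6 .
\]
The second bound in the minimum is Bernstein's inequality. In the first, we passed from $n^4$
to $\omega_n$ by expanding $e^{it\kappa_n}$ in a power series around a point of $\Ic$,
which is harmless since $\kappa_n|\Ic|\les1$.
Consequently, the average of the inner integral over an interval of length $O(T)$ is at most
$CB^{0+}\|c\|_{\ell^2}^6$ if $B\ge K$, and at most $CK^{1+}\|c\|_{\ell^2}^6$ if $B\le K$.

Now split $w$ with a smooth partition of unity $\psi_j(t)=\psi(t/T-j)$.
Fourier inversion in time, followed by the Minkowski and Cauchy--Schwarz inequalities,
transfers the last bounds to $\psi_jw$, with $\|\psi_jw\|_{I,b}$ in place of $\|c\|_{\ell^2}$.
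We sum in $j$ using $\sum_j\|\psi_jg\|_b^2\les\|g\|_b^2$, and then sum in $B$.
The frequencies $|n|>K$ contribute $N^{0+}\rho$ to \eqref{Z3}.
The frequencies $|n|\le K$ occur only if $W\sim N$, and they contribute
$K^{\frac16+}K^{\frac12+\be}\les K^{0+}(K^2/N)^{\frac16}\rho$.
Only the norms $\|w_n\|_b$ were used, which proves the last assertion.
\end{proof}

\subsection{Nonlinear estimates}

Note that $f^\Sc$ vanishes on a block $J$ unless $N\ges N_J$.

\begin{lemma}\label{LEM:tri}
Let $\|w^j\|_Z\les1$ for $j=1,2,3$, and write $f=f(w^1,w^2,w^3)$. Then
\begin{equation}\label{T0}
\|f^{\rm lo}\|_{\Z,0}\les K^{2+3\be+}.
\end{equation}
Given a piece $\Sc$ and a block $J$, set $F^2=\max_{m\in J}D(m)\,\wt H_1\wt H_2N^{6\be}$. Then
\begin{align}
\|f^\Sc\|_{J,0}&\les K^{\frac12}F,\qquad F^2\les K^2\Ld N^{6\be-2+},\label{T1}\\
\|Q_{<c\Ld}f^\Sc\|_{J,-b}&\les K^2N^{3\be-1+}\big(1+K(N/\Ld)^{\frac12}\big),\label{T2}\\
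T\|f^\Sc\|_{J,b-1}&\les K^{\frac12}N^{3\be-1+}.\label{T3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{T0}, replace the temporal Fourier transforms by their moduli and drop the
restrictions $n_1,n_3\ne n_4$. Then apply H\"older's inequality and \eqref{Z3} with $I=[-K,K]$.

In the rest of the proof, we may assume that $|k|\le|l|$. By \eqref{Z1}, every interval
$I\subset[-N,N]$ satisfies
\begin{equation}\label{mass}
\|w^j\|_{I,b}^2\les\max(|I|,K)N^{2\be}.
\end{equation}
From \eqref{sieve} and \eqref{std}, we have
\[
\|f^\Sc\|_{J,0}^2\les\max_{m\in J}D(m)\sum_{\bar n\in\Sc,\ n_4\in J}\ \prod_{j=1}^3\|w^j_{n_j}\|_b^2 .
\]
Here $n_1$ and $n_3$ range over intervals of lengths $O(\wt H_1)$ and $O(\wt H_2)$.
Once they are fixed, $n_2$ ranges over an interval of length $K$.
Thus \eqref{mass} gives the first bound in \eqref{T1}. The second is Lemma \ref{LEM:D}\,(iii).

We prove \eqref{T2} by duality. Let $g=Q_{<c\Ld}g$ be supported in $J$, with $\|g\|_{J,b}\le1$.
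By \eqref{Omega}, the pairing $T^{-1}\sum_n\int\cj{g_n}f_n^\Sc dt$ vanishes if all three inputs
are replaced by $Q_{<c\Ld}w^j$. It is therefore a sum of three terms. In the $j$th term, the
$j$th input is $Q_{\ge c\Ld}w^j$ and the other two, with indices $i$ and $i'$, are either
unchanged or projected by $Q_{<c\Ld}$.
We apply the Cauchy--Schwarz inequality in $(n_j,t)$, and then \eqref{sieve} for each fixed $n_j$.
This bounds the term by
\[
\|Q_{\ge c\Ld}w^j\|_{[-N,N],0}\Big(\max_mD(m)\sum_{\bar n\in\Sc}
\|g_{n_4}\|_b^2\|w^i_{n_i}\|_b^2\|w^{i'}_{n_{i'}}\|_b^2\Big)^{\frac12}.
\]
For fixed $n_4$, the two frequencies $n_i,n_{i'}$ can be summed successively over intervals of
lengths $O(H_1)$ and $O(H_2)$. By \eqref{mass}, the sum is $O(\wt H_1\wt H_2N^{4\be})$.
Using \eqref{Z2} and Lemma \ref{LEM:D}\,(iii), we arrive at the bound
\[
N^{\frac12+\be}\big(K^2\Ld^{-1}+K(\Ld N)^{-\frac12}\big)\cdot K\Ld^{\frac12}N^{2\be-1+},
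\]
which is \eqref{T2}.

Finally,
\[
\|f^\Sc\|_{J,b-1}\les(T\Ld)^{b-1}\|f^\Sc\|_{J,0}+(T\Ld)^{2b-1}\|Q_{<c\Ld}f^\Sc\|_{J,-b}.
\]
Since $K(N/\Ld)^{1/2}\le K^{1/2}$ and $T\Ld\les N^4$, this gives \eqref{T3}.
\end{proof}

There are $O(\log^2N)$ pieces with a given $N$. By \eqref{T3}, the series
$f^{\rm hi}=\sum_\Sc f^\Sc$ converges absolutely in $\|\cdot\|_{J,b-1}$, also when $M=\infty$, and
\begin{equation}\label{T4}
T\|f^{\rm hi}\|_{J,b-1}\les K^{\frac12}N_J^{3\be-1+}.
\end{equation}

\subsection{Local solutions}

Let $R\ge1$ be a constant depending only on $A$, to be chosen in Subsection \ref{SUB:glob}.
We consider data $d$ such that
\begin{equation}\label{hyp}
\sum_{n\in J}|d_n|^2\le R^2KN_J^{2\be}\ \text{ for all blocks }J,\qquad
\sup_n\big||d_n|^2-\kappa_n\big|\le K^{2-\dl}.
\end{equation}
A solution to \eqref{gauged} satisfies $\dt|w_n|^2=2\Im(\cj{w_n}f_n)$.
We use this identity to rewrite the resonant term, and consider the fixed point problem
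\begin{equation}\label{fix}
\begin{split}
w_n&=\eta_Td_n-i\eta_T\int_0^t\big(f_n(w,w,w)-\Vc_n(w)w_n\big)dt',\\
\Vc_n(w)&:=|d_n|^2-\kappa_n+2\eta_T\Im\int_0^t\cj{w_n}f_n(w,w,w)\,dt'.
\end{split}
\end{equation}

\begin{proposition}\label{PROP:loc}
Let $K$ be large in terms of $A$, let $M\in\N\cup\{\infty\}$, and assume \eqref{hyp}.
Then \eqref{fix} has a unique solution in the ball $\|w\|_Z\le C_0R$, where $C_0$ is an absolute
constant. It satisfies $\sup_n\|\Vc_n(w)\|_{L^\infty}\les K^{2-\dl}$, and it solves
\eqref{gauged} on $[-T,T]$ with $w(0)=d$.
\end{proposition}

\begin{proof}
Choose $C_0$ so that $\|\eta_Td\|_X\le\frac12C_0R$, and let $w$ lie in the ball.
By \eqref{std} and \eqref{T0}, the contribution of $f^{\rm lo}$ to \eqref{fix} has $X$-norm
$O(K^{-2\dl+})$. By \eqref{T4}, the contribution of $f^{\rm hi}$ has $Y$-norm $O(K^{-2\dl+})$.
For $n\in J$, the same estimates give
\[
\Big\|\eta_T\int_0^t\cj{w_n}f_n\,dt'\Big\|_{L^\infty}\les T\|w_n\|_b\|f_n\|_{b-1}
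\les KN_J^{4\be-1+}+K^{\frac12+4\be+}\les K^{\frac32},
\]
where we used that $f^{\rm lo}_n=0$ for $|n|>K$.
Thus $\|\Vc_n(w)\|_{L^\infty}\les K^{2-\dl}$, and the contribution of $\Vc_n(w)w_n$ has $X$-norm
$O(TK^{2-\dl})=O(K^{-\dl})$.
All these bounds are multilinear, so they also apply to differences.
For large $K$, the right-hand side of \eqref{fix} is therefore a contraction of the ball.

On $[-T,T]$, the fixed point satisfies $i\dt w_n=f_n-\Vc_nw_n$ with $\Vc_n$ real.
The product rule is valid in $H^b$ since $b>\frac12$, so $\dt|w_n|^2=2\Im(\cj{w_n}f_n)$.
Hence $\Vc_n=|w_n|^2-\kappa_n$ on $[-T,T]$.
\end{proof}

For finite $M$, uniqueness for ODEs shows that $e^{-it\omega_n}w_n(t)=(\Phi_M(t)d)_n$ on $[-T,T]$.

The $Z$-norm does not control large temporal frequencies well enough for a long-time argument.
The next lemma obtains a better bound by using the equation once more.
Set $\gamma=\frac{1+3\be}4<\frac12$.

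\begin{lemma}\label{LEM:mod}
Let $w$ be as in Proposition \ref{PROP:loc}, and let $v=\zeta(t/T)w$ for a fixed real
$\zeta\in C_c^\infty((-1,1))$. Let $K\le N_1\les N$ and $L_*=N_1N^3$.
If $N_J\les N$ and $K^2\les L\les L_*$, then
\[
L\|Q_{\ge L}v\|_{J,0}\les K^{\frac12}\big(K^2N_J^\be+\min(N,K^2)^{\frac12}L_*^{\gamma+}\big).
\]
\end{lemma}

\begin{proof}
The left-hand side is the $\|\cdot\|_{J,0}$-norm of the multiplier $L|\tau|^{-1}\ind_{|\tau|\ge L}$
applied to
\[
i\dt v=iT^{-1}\zeta'(t/T)w-\Vc(w)v+f^{\rm lo}(v,w,w)+\sum_{\Sc'}f^{\Sc'}(v,w,w).
\]
The first three terms have norm $O(K^{5/2}N_J^\be)$, by Proposition \ref{PROP:loc} and \eqref{T0}.

Consider a piece $\Sc'=\Sc(N',H_1',H_2')$, with associated quantities $\Ld'$ and $F'$.
Since $\Ld'\les N'^4$, we have $N'^{3\be-1}\les\Ld'^{\gamma-1/2}$. We claim that
\begin{equation}\label{claim}
F'^2\les\min(N,K^2)\,L_*^{2\gamma+}\max(1,\Ld'/L_*)^{\frac32}.
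\end{equation}
The bound with the factor $K^2$ follows from \eqref{T1}, which gives $F'^2\les K^2\Ld'^{2\gamma+}$.
For the bound with the factor $N$, we distinguish two cases.

\smallskip\noindent
$\bullet$ {\bf Case 1:} $N'\les N$ and $H_1'\le K$.
By Lemma \ref{LEM:D}\,(i) and $K\les N$,
\[
F'^2\les K^2N^{1+6\be+}\les N(KN^3)^{2\gamma+}\le NL_*^{2\gamma+}.
\]

\noindent
$\bullet$ {\bf Case 2:} $N'\gg N$ or $H_1'>K$.
By Lemma \ref{LEM:D}\,(i) and (ii), we have $D(m)\les H_1'N'^{0+}$ on $J$, and we may assume that
$H_2'\ges K$. Hence
\[
F'^2\les\wt H_1'\Ld'N'^{6\be-2+}\les\wt H_1'\Ld'^{2\gamma+}.
\]
Moreover, $\wt H_1'\les K+\Ld'^{1/4}\les N\max(1,\Ld'/L_*)^{1/4}$. This proves \eqref{claim}.

\smallskip
If $\Ld'\le L_*$, the piece contributes $O(K^{1/2}F')$ by \eqref{T1}.
If $\Ld'>L_*$, the part $Q_{\ge c\Ld'}f^{\Sc'}$ contributes $O(K^{1/2}F'L_*/\Ld')$.
There are $O(\log^2\Ld')$ pieces with a given $\Ld'$, so \eqref{claim} shows that these
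contributions sum to an acceptable bound.

It remains to treat $Q_{<c\Ld'}f^{\Sc'}$ for $\Ld'>L_*$. Here $\Ld'\ges K^4$ and $\Ld'\ge N'^2$,
so $\Ld'\ges K^2N'$. By \eqref{T2}, the contribution is at most a constant times
\[
(TL_*)^b\|Q_{<c\Ld'}f^{\Sc'}\|_{J,-b}\les KL_*^{\frac12+}\Ld'^{\gamma-\frac12+}.
\]
The sum over these pieces is $O(KL_*^{\gamma+})$, and $K\les K^{1/2}\min(N,K^2)^{1/2}$.
\end{proof}

\section{Almost conservation laws}\label{SEC:flux}

\subsection{Flux estimate}

Let $n_0\in\Z$, $W\ge K$, and $N_0=|n_0|+W$. A real function $\chi\in C^2(\R)$ is called a
\emph{window} with center $n_0$ and width $W$ if
\begin{itemize}
\item $\chi$ is supported in $|\xi-n_0|\le16W$,
\item $|\chi^{(j)}|\les W^{-j}$ for $j=0,1,2$,
\item $\chi$ is constant on $|\xi|\le\max(K,N_0/2)$.
\end{itemize}
We also consider \emph{single modes} $\chi=\ind_{\{n_0\}}$ with $|n_0|\ge K^2$.
For these, we set $W=K$ and $N_0=|n_0|+K$. Define
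\[
E(\chi)=\begin{cases}
K^{\frac32-2\be}N_0^{6\be-1+}&\text{for a window},\\
K^2N_0^{4\be-1+}&\text{for a single mode}.
\end{cases}
\]

\begin{proposition}\label{PROP:flux}
Let $M\in\N$, and let $w$ and $\zeta$ be as in Lemma \ref{LEM:mod}. For an interval $\Ic\subset\R$, set
\[
\Fc(\Ic)=\int_\Ic\zeta(t/T)^4\,\frac d{dt}\sum_n\chi(n)|w_n(t)|^2\,dt .
\]
Then $|\Fc(\R)|\les TE(\chi)$, and $|\Fc(\Ic)|\les E(\chi)$ for every $\Ic$.
\end{proposition}

The factor $T$ in the first bound compensates for the number of time steps.
The second bound will be used only at the two ends of a long time interval.

\begin{proof}
{\bf Step 1: Reduction.}
Let $v=\zeta(t/T)w$. Symmetrizing the identity $\dt|w_n|^2=2\Im(\cj{w_n}f_n)$, we have
\[
\Fc(\Ic)=-\frac12\Im\int_\Ic\sum_{\bar n\in\G,\ \nm\le M}
\Psi(\bar n)e^{-it\Omega}v_{n_1}\cj{v_{n_2}}v_{n_3}\cj{v_{n_4}}\,dt,
\]
where $\Psi=\chi(n_1)-\chi(n_2)+\chi(n_3)-\chi(n_4)$.
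If $\Psi\ne0$, then $\nm>\max(K,N_0/2)$ and some $n_j$ lies in the support of $\chi$.
By symmetry, it suffices to estimate the integral with the sum restricted to an arbitrary
subset of a piece $\Sc(N,H_1,H_2)$ on which $|n_4-n_0|\le16W$ and $|k|\le|l|$, and with $N\ges N_0$.
Denote this integral by $\Fc_\Sc(\Ic)$.

Set $W_4=W$, $W_1=\max(W,H_1)$, and $W_2=W_3=\max(W,H_2)$.
Then $n_j\in I_j:=\{|n-n_0|\le18W_j\}$. In the notation of Lemma \ref{LEM:Z}, let
\[
N_j=|n_0|+W_j,\qquad\rho_j=W_j^{\frac12}N_j^\be,\qquad S_j=\max(1,K^2/N_j)^{\frac16}.
\]
Note that $N_0=N_4\le N_1\le N_2=N_3\sim N$. Finally, put
\[
\Pi=\frac{\sup_\Sc|\Psi|}{\Ld}\prod_{j=1}^4\rho_j,\qquad
G_j=\frac{\Ld}{\rho_j}\|Q_{\ge c\Ld}v\|_{I_j,0},\qquad
G=\sum_{j=1}^4G_j\prod_{i\ne j}S_i .
\]
We claim that
\begin{equation}\label{red}
|\Fc_\Sc(\R)|\les N^{0+}T\,\Pi G,\qquad|\Fc_\Sc(\Ic)|\les N^{0+}\Pi\,(TG+H_1).
\end{equation}

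For the first bound, write the integral in terms of the temporal Fourier transforms.
By \eqref{Omega}, one of the four factors has temporal frequency at least $c\Ld$.
We take absolute values, bound $\Psi$ by its supremum, and extend the sum to all $n_j\in I_j$
with $n_1-n_2+n_3-n_4=0$. The result is the space-time integral of a product of four functions
of the form appearing in \eqref{Z3}. We place the factor with large temporal frequency in $L^2$
and the other three in $L^6$, which gives the first bound in \eqref{red}.
The same proof works with an extra factor $e^{i\tau t}$, where $|\tau|\le c\Ld$.

For the second bound, we may assume that $\Ic\subset[-T,T]$.
Write $\ind_\Ic=\vartheta+(\ind_\Ic-\vartheta)$, where
$\widehat\vartheta(\tau)=\eta(2\tau/(c\Ld))\widehat{\ind_\Ic}(\tau)$. Then
\[
\|\widehat\vartheta\|_{L^1}\les\log(2+T\Ld),\qquad\|\ind_\Ic-\vartheta\|_{L^1}\les\Ld^{-1}.
\]
The contribution of $\vartheta$ is covered by the previous paragraph.
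For the remainder, we fix $k$ in $O(H_1)$ ways and apply the Cauchy--Schwarz inequality in $n_4$
and in $n_3$. By \eqref{std} and \eqref{Z1}, the sum of $\prod_j|v_{n_j}(t)|$ is
$O(H_1\prod_j\rho_j)$ for each $t$. This proves \eqref{red}.

There are $O(\log^2N)$ pieces for each $N$. It therefore suffices to prove that
\begin{equation}\label{goal}
\Pi\,(G+H_1)\les E(\chi)(N_0/N)^{\dl}.
\end{equation}

\smallskip\noindent
{\bf Step 2: Windows.}
Write $N_1=pN_0$ and $N=pqN_0$, so that $p,q\ges1$.
Since $\Psi$ is a second difference of $\chi$ with steps $k$ and $l$, we have
$|\Psi|\les H_1H_2/(W_1W_2)$. Using $W/W_1\le N_0/N_1$, we get
\begin{equation}\label{Pi}
\Pi\les\Big(\frac W{W_1}\Big)^{\frac12}N_0^\be N_1^\be N^{2\be-2}
\le N_0^{4\be-2}p^{3\be-\frac52}q^{2\be-2}.
\end{equation}
Note that $\Ld\les N_1N^3$. Summing Lemma \ref{LEM:mod} over the blocks that meet $I_j$, we obtain
\begin{equation}\label{G}
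G_j\les K^2+N_j^{-\be}\min(N,K^2)^{\frac12}(N_1N^3)^{\gamma+}.
\end{equation}
We have $S_i\le K^{1/6}$ and $H_1\le N_1$. So the first term in \eqref{G} and the term $H_1$
contribute to \eqref{goal} at most a constant times
\[
\Pi\,(K^{\frac52}+N_1)\les\big(K^{\frac52}N_0^{4\be-2}+N_0^{4\be-1}\big)(pq)^{-\frac12}.
\]
This is acceptable because $K\le N_0$.

For the second term in \eqref{G}, we use
\[
S_i\les\max(1,K^2/N)^{\frac16}(N/N_i)^{\frac16},\qquad
\max(1,K^2/N)^{\frac12}\min(N,K^2)^{\frac12}=K .
\]
The identity says that the loss in the three $L^6$-estimates is offset by the gain in
Lemma \ref{LEM:mod}. Together with \eqref{Pi}, it bounds the contribution of the index $j$ by
\[
N^{0+}KN_0^{6\be-1}\,p^{6\be-\frac32}q^{\frac{17\be-5}4}
\Big(\frac{N_0}{N_j}\Big)^\be\prod_{i\ne j}\Big(\frac N{N_i}\Big)^{\frac16}
\ \sim\ N^{0+}KN_0^{6\be-1}\,p^{e_j}q^{e_j'},
\]
where the exponents are as follows:
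\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&j=4&j=1&j=2,3\\\hline
e_j&6\be-\frac32&5\be-\frac43&5\be-\frac43\\
e_j'&\frac{17}4\be-\frac{13}{12}&\frac{17}4\be-\frac{13}{12}&\frac{13}4\be-\frac{11}{12}
\end{array}
\]
Each exponent is nonpositive at $\be=\frac14$ and has slope greater than $3$ in $\be$.
Hence each is at most $-3\dl$. Since $K\le K^{3/2-2\be}$, this proves \eqref{goal} for windows.

\smallskip\noindent
{\bf Step 3: Single modes.}
Now $|\Psi|\les1$ and $W=K$. Moreover, $S_i=1$ for all $i$, since $N_0\ge K^2$.

\smallskip\noindent
$\bullet$ {\bf Case 1:} $H_1\ge N_0$.
Here $W_1=H_1\sim N_1$ and $W_2=H_2$. Thus \eqref{Pi} remains valid, with the additional factor
$(K/N_0)^{1/2}$ on its right-hand side. The computation of Step 2 then gives \eqref{goal}, since
\[
(K/N_0)^{\frac12}K^{\frac32-2\be}N_0^{6\be-1}\le K^2N_0^{4\be-1}.
\]

\noindent
$\bullet$ {\bf Case 2:} $H_1<N_0$.
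Here $N_1\sim N_0$, so
\[
\Pi\les\frac{K^{\frac12}W_1^{\frac12}W_2}{H_1H_2}N_0^{2\be}N^{2\be-2}
\le K^2N_0^{2\be}N^{2\be-2}.
\]
By \eqref{Z2}, we have $G_j\les K^2+K(\Ld/N_0)^{1/2}$. Since $K^2+H_1\les N$,
\[
\Pi\,(K^2+H_1)\les K^2N_0^{2\be}N^{2\be-1}.
\]
Also, $W_1/H_1\le K$ and $W_2^2/H_2\le\max(K^2,H_2)\les N$. Hence
\[
\Pi K\Big(\frac{\Ld}{N_0}\Big)^{\frac12}
\les K^{\frac32}\Big(\frac{W_1W_2^2}{H_1H_2}\Big)^{\frac12}N_0^{2\be-\frac12}N^{2\be-1}
\les K^2(N_0N)^{2\be-\frac12}.
\]
Both bounds are $O(K^2N_0^{4\be-1}(N_0/N)^{2\dl})$, and \eqref{goal} follows.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:energy}}\label{SUB:glob}

We treat positive times, the argument for negative times being the same.
To the block $J=\Z\cap[mK,(m+1)K)$ we attach a window $\chi^J\ge\ind_J$ of width $K$:
\[
\chi^J(\xi)=\eta(\xi/8K)\ \text{ if }|m|\le4,\qquad
\chi^J(\xi)=\eta(\xi/K-m)\ \text{ if }|m|\ge5 .
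\]
The centers are $0$ and $mK$, respectively, so that $N_0\sim N_J$.
Choose $R=R(A)$ such that, for all $a\in\Sigma_A$, all $K$, and all $J$,
\begin{equation}\label{init}
\sum_n\chi^J(n)|a_n|^2\le\tfrac12R^2KN_J^{2\be}.
\end{equation}
Let $u(t)=\Phi_M(t)a$ and $t_j=jT/4$. We claim that, if $K$ is large in terms of $A$ and $t_*$,
then $u(t_j)$ satisfies \eqref{hyp} whenever $0\le t_j\le t_*+1$.
The shifts $\kappa_n=|a_n|^2$ are kept fixed throughout.

The claim holds for $j=0$. Suppose that it holds for $j\le m$, where $t_{m+1}\le t_*+1$.
Take a real $\zeta\in C_c^\infty((-\frac14,\frac14))$ with $\sum_{j\in\Z}\zeta(\,\cdot-j/4)^4=1$.
On $[0,t_{m+1}]$, we have
\[
1=\sum_{j=0}^{m+1}\zeta\big((t-t_j)/T\big)^4 .
\]
We insert this partition in the integral of $\frac d{dt}\sum_n\chi(n)|u_n|^2$ over $[0,t]$,
where $t\le t_{m+1}$. To the $j$th term we apply Proposition \ref{PROP:flux}, using the local
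solution issued from $t_{j-1}$ (or from $t_0$ if $j=0$).
There are $O(t_*/T)$ terms, and at most three of them are cut by the endpoints of $[0,t]$.
Therefore, for every window or single mode $\chi$,
\begin{equation}\label{global}
\Big|\sum_n\chi(n)\big(|u_n(t)|^2-|a_n|^2\big)\Big|\les t_*E(\chi),\qquad0\le t\le t_{m+1}.
\end{equation}

Since $N_J\ge K$, we have $E(\chi^J)\les K^{-\dl}\cdot KN_J^{2\be}$.
For large $K$, \eqref{init} and \eqref{global} thus give the first condition in \eqref{hyp}
at time $t_{m+1}$. We turn to the second condition.
If $|n|<K^2$, the first condition yields $|u_n(t_{m+1})|^2+\kappa_n\les K^{1+4\be}=K^{2-4\dl}$.
If $|n|\ge K^2$, then \eqref{global} yields $\big||u_n(t_{m+1})|^2-\kappa_n\big|\les t_*K^{2-4\dl}$.
Both bounds are below $K^{2-\dl}$ for large $K$, and the claim follows by induction.

We now fix such a $K=K(A,t_*)$. Then \eqref{global} holds for $0\le t\le t_*$.
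For $|n|\ge K^2$, it gives \eqref{E1}. For $|n|<K^2$, \eqref{E1} follows from the $Z$-bound on
the local solutions. For $N\ge K$, the function $N^{-2s}\jb{\xi}^{2s}\chi_N(\xi)$ is a window with
center $0$ and width $N$, so \eqref{global} gives \eqref{E2}.
For $N<K$, \eqref{E2} follows from \eqref{E1}. \qed

\subsection{Proof of Proposition \ref{PROP:app}}

Fix $t_*$, and take $R$, $K$, and $t_j$ as in the previous subsection. They do not depend on $i$.
Let $u^{(i)}(t)=\Phi_{M_i}(t)a^{(i)}$. Suppose that $d^{(i)}=u^{(i)}(t_j)$ converges coefficientwise
to some $d$, as it does for $j=0$. We show that each coefficient of $u^{(i)}$ converges uniformly
on $[t_j-T,t_j+T]$.

The data $d^{(i)}$ satisfy \eqref{hyp} with the shifts of $a^{(i)}$.
Hence $d$ satisfies \eqref{hyp} with the shifts of $a$, and $a\in\Sigma_A$.
Let $w^{(i)}$ be the solution to \eqref{fix} associated with $(a^{(i)},d^{(i)},M_i)$.
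It is supported in $[-2T,2T]$ and satisfies $\|w^{(i)}\|_Z\le C_0R$.
Fix $\frac12<b'<b$. By Rellich's theorem, every subsequence has a further subsequence along which
$w^{(i)}_n\to w_n$ in $H^{b'}(\R)$ for all $n$.
Taking weak limits of the components in $X$ and $Y$, we see that $\|w\|_Z\le C_0R$.

Fix $n$. Each individual term in $f_n(w^{(i)},w^{(i)},w^{(i)})$ converges in $L^2(\R)$.
By \eqref{T3}, the pieces with $N\ge N_*$ contribute $O_K(N_*^{3\be-1+})$ in $H^{b-1}$,
uniformly in $i$. Thus the whole sum converges in $H^{b-1}$ to the nonlinearity $f_n(w,w,w)$
associated with $a$ and $M=\infty$.
Multiplication is continuous from $H^{b'}\times H^{b-1}$ to $H^{b-1}$, so the functions $\Vc_n$
converge uniformly. It follows that $w$ solves \eqref{fix} for $(a,d,\infty)$.
This solution is unique by Proposition \ref{PROP:loc}, and so the full sequence converges.

By induction on $j$, in both time directions, each coefficient of $u^{(i)}$ converges uniformly on
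$[-t_*,t_*]$. Interlacing two sequences $(a^{(i)},M_i)$ shows that the limit $u$ depends only on $a$.

Finally, on each interval $[t_j-T,t_j+T]$, the limit comes from a solution $w$ to \eqref{gauged}
with $M=\infty$. The non-resonant part of $\NN(\P_{\le M'}u)$ corresponds to restricting the sum in
$f_n(w,w,w)$ to $|n_1|,|n_2|,|n_3|\le M'$.
By \eqref{T0} and \eqref{T3}, these restricted sums converge in $H^{b-1}$ as $M'\to\infty$, with
bounds that are uniform in $n$ and $M'$.
The resonant part $-|u_n|^2u_n$ grows at most polynomially in $n$.
Hence $\NN(\P_{\le M'}u)$ converges in the sense of distributions, and $u$ solves \eqref{4NLS}. \qed

\end{document}
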